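\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\id}{{\rm id}}
\newcommand{\U}{\Upsilon}
\newcommand{\Rho}{{\sf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\un}{\underline}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
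\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Generalized Symmetries of Parabolic Geometries\\ at the Zeros of the Harmonic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gregorovi\v{c} and Zalabov\'a proved that the symmetries of a locally $s$-symmetric parabolic geometry form a unique smooth system, given by an invariant class of Weyl connections, if a suitably rigid component of the harmonic curvature vanishes nowhere. We show that simple zeros can always be allowed, and that zeros of any finite order can be allowed unless $s$ satisfies an explicit resonance condition. For real analytic geometries we determine exactly when non-vanishing at a single point suffices. We construct counterexamples in all other cases. One of them has exactly one symmetry at each point.
\end{abstract}

\section{Introduction}

The geodesic symmetries of an affine locally symmetric space depend smoothly on their centers, because they are all built from one connection. A parabolic geometry has no preferred connection, and its symmetries at different points need not be related. We ask when they are.

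Throughout, $(p\colon\ba\to M,\om)$ is a regular normal parabolic geometry of an effective type $(G,P)$ on a connected manifold, see \cite{CS}. The Lie algebra $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ is simple, and complex Lie algebras are viewed as real ones. We write $P=G_0\ltimes P_+$ and $G_-=\exp(\fg_-)$, and we denote the curvature function by $\ka$. A \emph{component} is a real irreducible $\fg_0$-submodule $\mu\subset H^2(\fg_-,\fg)$ of positive homogeneity, and $\ka_\mu\colon\ba\to\mu$ is the corresponding part of the harmonic curvature. (If $G_0$ permutes the components, one passes locally to an open subgroup of~$P$.)

Fix an element $s\neq e$ of the center of $G_0$. A \emph{local $s$-symmetry} at $x\in M$ is a germ $\varphi$ of an automorphism such that $\varphi(u)=us$ for some $u\in\ba_x$. Gregorovi\v{c} and Zalabov\'a \cite{GZ} compare three conditions.
\begin{enumerate}\itemsep=0pt
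\item[(1)] The geometry is \emph{locally $s$-symmetric}: each point has a local $s$-symmetry.
\item[(2)] There is a \emph{smooth system} $S$ of local $s$-symmetries: $S(x)$ is a local $s$-symmetry at~$x$, and $(x,v)\mapsto S(x)(v)$ is defined and smooth near the set $p(v)=x$.
\item[(3)] There is an \emph{$\un S$-invariant class} $[\nabla]$ of Weyl connections \cite[Definition~1.7]{GZ}.
\end{enumerate}
The class in (3) comes from all Weyl structures $\sigma\exp(\U)$, where $\sigma$ is fixed and $\U$ has values in the $1$-eigenspace of $s$ in $\fp_+$. Here $\un S$ is a smooth family of local diffeomorphisms. Each $\un S(x)$ equals $\Ad(s)$ in normal coordinates at $x$ of some member of the class, preserves the class, and fixes all its members at~$x$.

The main result \cite[Theorem~1.8]{GZ} says that these conditions are equivalent, and that $S$ is unique, under two hypotheses: some triple $(\fg,\fp,\mu)$ is prolongation rigid outside of the $1$-eigenspace of $s$, and $\ka_\mu$ vanishes nowhere. Homogeneous geometries were treated earlier in \cite{GZaut,GZhom}, where one also finds non-flat geometries with several symmetries at each point. Conformal and CR geometries are studied in \cite{GZconf,GZCR}. Flat symmetric geometries without a smooth system appear in \cite{Z}, and non-flat non-homogeneous symmetric geometries in \cite{GZnon}.

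One would like to assume only that $\ka_\mu$ is non-zero at one point. Under further conditions on the $1$-eigenspace of $s$, this is asserted in \cite[Section~5]{GZ}. We will see that it is false in general, even under those conditions (Remark~\ref{correction}). The obstruction is arithmetic.

Let $\Sigma$ be the set of crossed simple roots of $\fg_\C$. For $\al\in\Sigma$, let $\al'$ be the root joined to $\al$ by an arrow in the Satake diagram, or $\al$ itself if there is no arrow. The element $s$ acts on each root space $\fg_\gamma$ by a scalar $\gamma(s)$, and $\al'(s)=\overline{\al(s)}$. Put
\[
\Sigma_s=\{\al\in\Sigma\colon\al(s)\neq1\}.
\]
The module $\mu_\C$ is irreducible or a sum of two conjugate irreducible modules. If $\nu$ is the lowest weight of one summand, then $m_\al=-\langle\nu,\al^\vee\rangle$ is its usual \emph{label} over the node $\al$. The conjugate summand has the label $m_{\al'}$ over~$\al$.

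\begin{Definition}
A root $\al\in\Sigma_s$ is \emph{resonant} for $\mu$ if $m_\al\geq0$, $m_{\al'}\geq0$ and
\[
\prod_{\beta\in\{\al,\al'\}}\beta(s)^{m_\beta}=1.
\]
\end{Definition}

By \cite[Proposition~3.5]{GZ} and \cite[Theorem~3.3.3]{KT}, prolongation rigidity outside of the $1$-eigenspace of $s$ means that $(m_\al,m_{\al'})\neq(0,0)$ for all $\al\in\Sigma_s$. We use it in this form. In particular, it holds if no root is resonant.

The \emph{order} of $\ka_\mu$ at $x$ is the least $d$ such that some $d$-fold derivative of $\ka_\mu$ along vector fields from $\om^{-1}(\fg_{-1})$ is non-zero over $x$. It is finite if and only if the infinite jet of $\ka_\mu$ at $x$ is non-zero. Our first main result is the following.

\begin{Theorem}\label{main}
Suppose that for each $x\in M$ and each $\al\in\Sigma_s$ there is a component $\mu$ such that
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\al$ is not resonant for $\mu$, and $\ka_\mu$ has finite order at $x$, or
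\item[$(b)$] $(m_\al,m_{\al'})\neq(0,0)$, and $\ka_\mu$ has order at most one at $x$.
\end{enumerate}
Then the conditions $(1)$, $(2)$ and $(3)$ are equivalent. If they hold, then each point has exactly one local $s$-symmetry, $\un S$ underlies $S$, and $S(x)\circ S(y)=S(\un S(x)(y))\circ S(x)$ as germs at $y$. If moreover $1$ is not an eigenvalue of $s$ on $\fg_{-1}$, then the geometry is locally homogeneous. If $1$ is not an eigenvalue on $\fg_-$, then $[\nabla]$ is a single connection, invariant under all local automorphisms.
\end{Theorem}

The case of order zero in (b) is \cite[Theorem~1.8]{GZ}. On a real analytic geometry, a component that is non-zero at one point has finite order everywhere. Our second main result settles the question completely in this category.

\begin{Theorem}\label{sharp}
Suppose that $s$ acts trivially on $\mu$ and that $(\fg,\fp,\mu)$ is prolongation rigid outside of the $1$-eigenspace of $s$. Consider the real analytic geometries of type $(G,P)$ with $\ka_\mu\neq0$ at some point.
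\begin{enumerate}\itemsep=0pt
\item[$1.$] The conclusions of Theorem~{\rm\ref{main}} hold for all of them if no root is resonant for~$\mu$. They also hold if $\fg=\mathfrak{sp}(4,\C)$, $\fp$ is the Borel subalgebra, $\mu=(\al_2,\al_1)$, and $\al_2(s)$ is a root of unity of order $4$, $6$ or~$12$.
\item[$2.$] In every other case, one of them is locally $s$-symmetric and has no continuous system of local $s$-symmetries.
\end{enumerate}
\end{Theorem}

The resonant cases are listed in Proposition~\ref{list}. The simplest counterexample is the bundle of null directions of $\R^{1,1}\times S^2$, which has exactly one $s$-symmetry at each point. It is a correspondence space in the sense of \cite{Cap}, and this is forced.

\begin{Corollary}\label{cor}
If a non-flat real analytic geometry is not locally a correspondence space, then the conclusions of Theorem~{\rm\ref{main}} hold for every~$s$.
\end{Corollary}

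Without prolongation rigidity the symmetries need not be unique. For generic $s$ they can still be chosen smoothly, with no assumption on the curvature.

\begin{Theorem}\label{hyp}
Suppose that $|\al(s)|\neq1$ for all $\al\in\Sigma_s$. Then every real analytic locally $s$-symmetric geometry has a smooth system of local $s$-symmetries near each point.
\end{Theorem}

\begin{Remark}
In the smooth category, some condition on the zeros is needed even without resonances. Consider the path geometry of a system $y''=A(t)y$, where the matrix $A$ is trace-free and vanishes exactly for $t\leq0$. The reflections $y\mapsto2y_0(t)-y$ in solutions $y_0$ make it $s$-symmetric, but the symmetries are not unique on the flat part. We do not know whether (a) can be weakened to allow a nowhere dense set of zeros of infinite order.
\end{Remark}

{\bf Outline of the article.} Section~\ref{sec2} contains two algebraic lemmas and a rescaling procedure that turns the harmonic curvature into a polynomial on the flat model. In Section~\ref{sec3} we use these polynomials to show that the frames of the symmetries form a smooth reduction of $\ba$. Section~\ref{sec4} contains the proofs of Theorem~\ref{main}, Corollary~\ref{cor} and Theorem~\ref{hyp}. In Section~\ref{sec5} we classify the resonances and prove Theorem~\ref{sharp}.

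\section{The harmonic curvature and its rescalings}\label{sec2}

We write $\fg=\fg^s\oplus\fm$ for the decomposition into the kernel and the image of $\Ad(s)-\id$. Both summands are graded, and $\fm=\fm_-\oplus\fm_+$. Let $P^s=G_0\exp(\fp_+\cap\fg^s)$ be the centralizer of $s$ in $P$. By induction on the grading, $(Z,b)\mapsto\exp(Z)b$ is a diffeomorphism $\fm_+\times P^s\to P$.

\subsection{Labels of the components}

For a positive root $\gamma$ choose $Y_\gamma\in\fg_\gamma$ and $X_\gamma\in\fg_{-\gamma}$ such that $H_\gamma=[Y_\gamma,X_\gamma]$ is the coroot. We recall Kostant's theorem \cite[Theorem~3.3.5]{CS}. An irreducible summand of $H^2(\fg_-,\fg)_\C$ is given by the highest root $\lambda$ of a simple ideal of $\fg_\C$ and a pair $(\al_i,\al_j)$ of distinct simple roots, where $\al_i\in\Sigma$, and $\al_j$ is in $\Sigma$ or adjacent to $\al_i$. Let $w=\sigma_i\sigma_j$ be the product of the simple reflections. The lowest weight vector $\phi_0$ spans $Y_{\al_i}\wedge Y_{\sigma_i\al_j}\otimes\fg_{-w\lambda}$, and its weight is
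\begin{gather}\label{kostant}
\nu=a\al_i+b\al_j-\lambda,\qquad b=\langle\lambda,\al_j^\vee\rangle+1,\qquad a=\langle\lambda-b\al_j,\al_i^\vee\rangle+1.
\end{gather}
The homogeneity is the sum of the coefficients of $\nu$ over $\Sigma$. The label over $\al_i$ is negative, and so is the label over $\al_j$ if the two nodes are not adjacent. All other labels are non-negative. So the pair stays admissible when nodes with non-negative labels are uncrossed.

For simple $\fg_\C$, Table~\ref{tab} lists, up to diagram automorphisms, all cases of positive homogeneity in which a crossed node can have a positive label. It is read off from \eqref{kostant}, compare \cite{Y,KT}. The other pairs that allow two crossed nodes are $(\al_1,\al_r)$ and $(\al_r,\al_{r+1})$ in $A_n$, $(\al_1,\al_n)$ in $C_n$, and $(\al_1,\al_2)$ and $(\al_3,\al_2)$ in $B_n$ and $D_n$. Outside of the table, their labels over crossed nodes are at most zero.

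\begin{table}[ht]\centering\small
\caption{Positive labels over crossed nodes.}\label{tab}\vspace{1mm}
\begin{tabular}{|c|c|c|c|}
\hline
$\fg_\C$ & $\mu$ & coefficients of $\nu$ & labels\\
\hline\hline
$A_2$ & $(\al_1,\al_2)$ & $(3,1)$ & $m_2=1$\\
$A_n$, $n\geq3$ & $(\al_1,\al_2)$ & $(2,0,-1,\dots,-1)$ & $m_2=m_3=m_n=1$ ($m_3=2$ if $n=3$)\\
$A_n$, $n\geq3$ & $(\al_2,\al_1)$ & $(1,2,-1,\dots,-1)$ & $m_3=3$, $m_n=1$ ($m_3=4$ if $n=3$)\\
$A_n$, $n\geq3$ & $(\al_1,\al_n)$ & $(1,-1,\dots,-1,1)$ & $m_2=m_{n-1}=2$ ($m_2=4$ if $n=3$)\\
\hline
$B_{n\geq3}$, $D_{n\geq4}$ & $(\al_2,\al_1)$ & $(0,1,\text{negative})$ & $m_1=1$\\
$B_3$ & $(\al_3,\al_2)$ & $(-1,0,3)$ & $m_1=m_2=2$\\
$D_4$ & $(\al_1,\al_2)$ & $(2,0,-1,-1)$ & $m_3=m_4=2$\\
\hline
$C_2$ & $(\al_1,\al_2)$ & $(3,0)$ & $m_2=3$\\
$C_2$ & $(\al_2,\al_1)$ & $(1,3)$ & $m_1=4$\\
$C_n$, $n\geq3$ & $(\al_1,\al_2)$ & $(2,-1,-2,\dots,-2,-1)$ & $m_2=2$ (and $m_3=1$ if $n=3$)\\
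$C_n$, $n\geq3$ & $(\al_2,\al_1)$ & $(1,2,-2,\dots,-2,-1)$ & $m_3=4$\\
$C_n$, $n\geq3$ & $(\al_{n-1},\al_n)$ & $(-2,\dots,-2,1,0)$ & $m_n=1$\\
\hline
$G_2$ & $(\al_1,\al_2)$ & $(4,0)$ & $m_2=4$\\
\hline
\end{tabular}
\end{table}

\begin{Lemma}\label{real}
Let $\al\in\Sigma$, and suppose that $m_\al$, $m_{\al'}$ are non-negative and not both zero. Then $\al$ is adjacent neither to a black node nor to $\al'$. Hence we can choose $X_{\al'}=\overline{X_\al}$ and $Y_{\al'}=\overline{Y_\al}$, and $[X_\al,X_{\al'}]=0$.
\end{Lemma}

\begin{proof}
This is clear if $\fg$ is split or complex. Otherwise we may assume $m_\al>0$ and use Table~\ref{tab}, keeping in mind that $\al_i$ and $\al$ are white and that $\Sigma$ is closed under the arrows. The black nodes exclude $\mathfrak{sl}(r,\mathbb H)$, $\mathfrak{sp}(p,q)$, and $\mathfrak{so}^*(2n)$ with $n\geq5$. For non-split $\mathfrak{so}(p,q)$, only $\mu=(\al_2,\al_1)$ with $\al=\al'=\al_1$ is left, and its neighbour is crossed. For $\mathfrak{su}(p,q)$, positive homogeneity and $m_{\al'}\geq0$ leave two cases. One is $\mathfrak{su}(2,2)$ with all nodes crossed. The other is $\mu=(\al_2,\al_1)$, $n\geq4$, $\al=\al_n$, where $(m_\al,m_{\al'})=(1,0)$ and the neighbour $\al_{n-1}$ is crossed.
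\end{proof}

Let $\ell,\ell'\colon\mu_\C\to\C$ be the coefficients of the lowest weight vectors of the two summands, with $\ell'=\ell$ if $\mu_\C$ is irreducible. By irreducibility, $\ell(g\cdot v)$ and $\ell'(g\cdot v)$ are non-zero analytic functions on the identity component of $G_0$ whenever $0\neq v\in\mu$. The next lemma is a form of the prolongation rigidity of \cite{KT}.

\begin{Lemma}\label{inj}
For each $\al\in\Sigma_s$, let $v_\al$ be a non-zero vector in a component with $(m_\al,m_{\al'})\neq(0,0)$. If $Z\in\fm_1$ satisfies $[Z,X]\cdot v_\al=0$ for all $X\in\fm_{-1}$ and all $\al$, then $Z=0$.
\end{Lemma}

\begin{proof}
Fix $\al$ and choose the summand so that $m_\al\neq0$. Let $y(Z)$ be the coefficient of $Y_\al$ in $Z$. Modulo positive root vectors, $[Z,X_\al]$ equals $y(Z)H_\al$. Thus $y(Z)\ell(v_\al)=0$. The same holds for $\Ad(g)Z$ and $g\cdot v_\al$, so $y(\Ad(g)Z)$ vanishes on the identity component of $G_0$. Hence $Z$ has no part in the irreducible submodule of $(\fg_1)_\C$ with lowest weight $\al$. These submodules, for $\al\in\Sigma_s$, sum to $(\fm_1)_\C$.
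\end{proof}

\subsection{Polynomial limits}

For $X\in\fg$ we write $Xh$ for the derivative of a function $h$ along $\om^{-1}(X)$, and $\Fl^X_t$ for the flow. We extend $Xh$ complex linearly in $X$. Then $XYh-YXh=([X,Y]-\ka(X,Y))h$, and the curvature term vanishes if $X\in\fp_\C$. A dot denotes an algebraic action.

Let $v$ and $A$ be smooth maps from a manifold to $\ba$ and $\fg$, and let $\eta_t$ be the pullback of $\om$ by $\Fl^A_t(v)$. The structure equation gives Cartan's linear equation
\begin{gather}\label{cartan}
\partial_t\eta_t=dA-[A,\eta_t]+\ka\big(\Fl^A_t(v)\big)(A,\eta_t).
\end{gather}

We use the standard rescaling by the grading element $E$. Let $u_n\to u$ in $\ba$, $x=p(u)$, and $\epsilon_n\to0^+$. The element $a_n=\exp(-\log(\epsilon_n)E)$ acts on $\fg_{-i}$ by $\epsilon_n^i$. Put
\[
c_n(\exp(X)b)=\Fl_1^X(u_na_n)b=\Fl_1^{\Ad(a_n)X}(u_n)a_nb,\qquad X\in\fg_-,\quad b\in P.
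\]
These are equivariant charts whose domains exhaust $G_-P$, and $p\circ c_n\to x$ locally uniformly. We give the coordinates on $\fg_{-i}$ the weight~$i$.

\begin{Lemma}\label{limit}
The forms $c_n^*\om$ converge to the Maurer--Cartan form in $C^\infty_{\rm loc}$. Let $\phi=\ka_\mu$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The order $d$ of $\phi$ at $x$ can be computed in any frame $u\in\ba_x$, and it is upper semicontinuous in $x$. It is the lowest weighted degree in the Taylor series of $X\mapsto\phi(\Fl^X_1(u))$. If $d<\infty$, then $X_1\cdots X_d\phi$ is constant on $uP_+$ for $X_i\in\fg_{-1}$.
\item[$2.$] Let $d<\infty$. Along a subsequence, positive multiples of $\phi\circ c_n$ converge in $C^\infty_{\rm loc}$ to an equivariant function $\psi\colon G_-P\to\mu$. On $G_-$, it is a non-zero polynomial of weighted degree at most $d$. Its part of degree $d$ is a multiple of the leading Taylor term of $\phi$ at~$u$.
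\end{enumerate}
\end{Lemma}

\begin{proof}
By regularity $\ka\circ c_n\to0$ in $C^\infty_{\rm loc}$, so \eqref{cartan} gives the convergence of the forms.

A change of the frame by $b\in P_+$ replaces each $X_i$ by $\Ad(b)X_i\in X_i+\fp$. If we commute the factors from $\fp$ to the right, where they act algebraically, then the new terms involve only shorter words in $\fg_{-1}$. This proves the independence of the frame and the last part of Claim~1. Semicontinuity is clear. Now take $u_n=u$. If the Taylor series starts in degree at least $r$, then the convergence of the forms shows that $X_1\cdots X_r\phi(u)$ is the corresponding left invariant derivative of the term of degree $r$. These derivatives determine that term, since $\fg_{-1}$ generates~$\fg_-$.

Let $T_n$ be the Taylor polynomial of weighted degree $d$ at $u_n$. Up to a positive factor, $\phi\circ c_n$ equals $T_n\circ\Ad(a_n)+O(\epsilon_n^{d+1})$ on $\fg_-$, locally with all derivatives. The norm of $T_n\circ\Ad(a_n)$ is at least a positive constant times $\epsilon_n^d$. We divide by this norm and pass to a subsequence.
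\end{proof}

\section{The uniqueness and smoothness of $s$-symmetries}\label{sec3}

In this section the geometry is locally $s$-symmetric and satisfies the hypothesis of Theorem~\ref{main}. Let $\F\subset\ba$ be the set of all $u$ for which there is a germ $\varphi_u$ of an automorphism with $\varphi_u(u)=us$. It is invariant under $P^s$ and under local automorphisms, and $\F P_+=\ba$. Call $x\in M$ \emph{good} if $\F$ is a smooth principal $P^s$-subbundle over a neighbourhood of $x$. We prove that all points are good.

The claim is local. By semicontinuity we may fix, for each $\al\in\Sigma_s$, a function $\phi_\al=\ka_{\mu_\al}$ that satisfies (a) on all of $M$ or (b) on all of $M$. Put $\phi=(\phi_\al)$. A \emph{limit at $x$} is a tuple $\psi=(\psi_\al)$ obtained from Lemma~\ref{limit} for one sequence $c_n$, each entry with its own normalization.

Let $J(u)$ be the collection of all derivatives $X_1\cdots X_r\phi(u)$ with $X_i\in\fg$ and $r\geq0$. It is $P$-equivariant and invariant under local automorphisms. Therefore
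\[
\F\subset\widetilde\F:=\{u\in\ba\colon s\cdot J(u)=J(u)\}.
\]
Since $\phi_\al\not\equiv0$, it follows that $s$ acts trivially on $\mu_\al$. Let $\phi_\al$ have order $d$ at $x$, and let $X_1,\dots,X_r\in(\fg_{-1})_\C$ be eigenvectors of $s$ whose eigenvalues have product different from $1$. Lemma~\ref{limit} then gives
\begin{gather}\label{lead}
X_1\cdots X_r\phi_\al=0\quad\text{on all of }\ba_x,\qquad\text{provided that }r\leq d.
\end{gather}

\subsection{A criterion for smoothness}

\begin{Proposition}\label{crit}
Suppose that each limit $\psi$ at $x$ satisfies $X\psi=0$ on $G_-$ for all $X\in\fm_{-1}$. Then $x$ is good. In particular, $x$ is good if all $\phi_\al$ are non-zero at~$x$.
\end{Proposition}

\begin{proof}
Choose a local section $\sigma$ of $\ba$. We first show that the elements $Z\in\fm_+$ with $\sigma(y)\exp(Z)\in\widetilde\F$ are uniformly bounded for $y$ near~$x$.

Otherwise there are $y_n\to x$ and such $Z_n$ with $|Z_n|\to\infty$. Put $u_n=\sigma(y_n)$ and choose $\epsilon_n\to0$ so that $|\Ad(a_n^{-1})Z_n|=1$. Along a subsequence, these vectors tend to some $Z\neq0$, and we obtain a limit $\psi$. The set $\widetilde\F$ is $G_0$-invariant, so the jet of $\psi$ at $\exp(Z)$ is fixed by $s$. Put $\hat s=\exp(Z)s\exp(-Z)$. By analyticity and equivariance, $\psi(\hat sg)=\psi(g)$ for all $g$ over a neighbourhood of the origin of $G/P$.

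For $g\in G_-G_0$, $X\in\fm_{-1}$, and $Y\in\fp_+$ with $\fm_1$-part $Y_1$, the hypothesis gives
\[
X\psi(g\exp(Y))=-[Y_1,X]\cdot\psi(g).
\]
By Lemma~\ref{inj}, over the dense set where all $\psi_\al$ are non-zero, the common zero set of the functions $X\psi$ is
\[
\mathcal E=G_-G_0\exp(\fg_1^s\oplus\fg_2\oplus\fg_3\oplus\cdots).
\]
Hence left translation by $\hat s$ preserves $\mathcal E$ near the origin. So $\Ad(\hat s)$ preserves the space of those $A\in\fg$ whose right invariant vector fields are tangent to $\mathcal E$ there. Tangency means that $\Ad(g^{-1})A$ is orthogonal to $\fm_{-1}$ under the Killing form for all small $g\in G_-$. This space is therefore $\fr_-^\perp$, where $\fr_-$ is the ideal of $\fg_-$ generated by $\fm_{-1}$.

The ideal $\fr_-$ corresponds to the negative roots that involve an element of $\Sigma_s$. The opposite ideal $\fr_+\subset\fp_+$ is dual to it and contains $\fm_+$. Thus $\hat s\in\exp(\fr_+)s$, and
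\[
\Ad(\hat s)E-E\in\fr_-^\perp\cap\fr_+=0.
\]
It follows that $\hat s=s$ and $Z=0$. This contradiction proves the bound.

Now let $u\in\F$ lie over a point near $x$. The group $P_+$ acts unipotently on jets, so the stabilizer of $J(u)$ in $P_+$ is $\exp(\fn)$ for an $s$-invariant subalgebra $\fn$. Since $u\exp(\fn)\subset\widetilde\F$, the bound forces $\fn\subset\fg^s$. Suppose that $u\exp(Z)\in\widetilde\F$ with $0\neq Z\in\fm_+$. Then $\exp(Z)\exp(-\Ad(s)Z)$ fixes $J(u)$, but the lowest homogeneous part of its logarithm is a non-zero element of $\fm$. This is impossible. So near $x$ we have $\widetilde\F=\F$, and each fiber is one $P^s$-orbit. The resulting function $y\mapsto Z(y)$ is bounded and has a closed graph, so it is continuous.

Finally, the derivative of $J-s\cdot J$ at $u$ in the direction $W\in\fm_+$ is $(\Ad(s)W-W)\cdot J(u)$. It is injective in $W$, because $\fn\cap\fm=0$. Apply the implicit function theorem to $\dim\fm_+$ suitable scalar entries of $J-s\cdot J$, using a section through $u$. It shows that the continuous section $\F/P^s$ of $\ba/P^s$ is smooth.

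If all $\phi_\al$ are non-zero at $x$, then all limits are constant on $G_-$, which gives the last claim.
\end{proof}

\subsection{Equations along simple roots}

Over the good set, define a smooth function $\U$ with values in $\fm_1$ by letting $\U(u\exp(Z))$ be the $\fm_1$-part of $Z$, for $u\in\F$ and $Z\in\fp_+$. It is invariant under local automorphisms. For $X\in\fm_{-1}$ we have $X\phi=0$ on $\F$, as in \cite[Corollary~3.3]{GZ}. Hence
\begin{gather}\label{first}
X\phi=-[\U,X]\cdot\phi.
\end{gather}

Fix $\al\in\Sigma_s$, and write $X$, $Y$, $H$ for $X_\al$, $Y_\al$, $H_\al$. Let $m=m_\al$ and $m'=m_{\al'}$ be the labels of $\mu_\al$. Let $\tau$ be the coefficient of $Y$ in $\U$, and put
\[
f=\ell\circ\phi_\al,\qquad f'=\ell'\circ\phi_\al,\qquad\rho=X\tau+\tau^2.
\]

\begin{Lemma}\label{ode}
Over the good set,
\begin{gather}\label{system}
Xf=m\tau f,\qquad Xf'=m'\tau f',\qquad X\tau=\rho-\tau^2,\qquad X\rho=-4\tau\rho.
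\end{gather}
If $\al(s)\neq-1$, then $\rho=0$. If $\al'$ is neither equal nor adjacent to $\al$, and $|\al(s)|\neq1$, then $X_{\al'}\tau=0$.
\end{Lemma}

\begin{proof}
Let $h$ be a function that is invariant under local automorphisms and annihilated by all positive root vectors. Suppose that $Hh=ch$ and $h(us)=\chi h(u)$ for constants $c$ and $\chi$. If $\chi\neq1$, then $h$ vanishes on $\F$, and so everywhere by $P_+$-invariance. If $\chi=1$, then $Xh$ is multiplied by $\al(s)^{-1}$ under $s$, so it vanishes on $\F$. Modulo positive root vectors, $\Ad(\exp(Z))X$ equals $X+\tau H$, where $\tau$ is evaluated at $u\exp(Z)$ and $u\in\F$. In both cases we obtain $Xh=c\tau h$.

This applies to $f$ and $f'$ with $c=m$ and $c=m'$. Next, $Y\tau=1$, $H\tau=-2\tau$, and all other positive root vectors annihilate $\tau$. The span of these other root vectors is invariant under ${\rm ad}(X)$, so they annihilate $\rho$. Also $Y\rho=H\tau+2\tau=0$. Thus the argument applies to $\rho$ with $c=-4$ and $\chi=\al(s)^{-2}$. If $\al'$ is neither equal nor adjacent to $\al$, then $H_{\al'}\tau=0$ and $\al+\al'$ is not a root. So the argument applies to $X_{\al'}\tau$ with $\chi=|\al(s)|^{-2}$.
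\end{proof}

\subsection{Consequences of non-resonance}

\begin{Proposition}\label{allgood}
Every point of $M$ is good.
\end{Proposition}

\begin{proof}
Let $B$ be the set of points that are not good, and suppose that $B\neq\emptyset$. Choose $x\in B$ at which the sum of the orders of the $\phi_\al$ is minimal. By semicontinuity, each $\phi_\al$ has the same order at all points of $B$ near $x$. Proposition~\ref{crit} gives charts $c_n$ and a limit $\psi$ at $x$ whose derivatives along $\fm_{-1}$ do not all vanish on $G_-$.

\emph{Step 1: the form of the limit.} Consider the open dense set where all $\psi_\al$ are non-zero. Each compact subset of it is mapped over the good set by $c_n$ for large $n$. By \eqref{first} and Lemma~\ref{inj}, the functions $\U\circ c_n$ converge there in $C^\infty_{\rm loc}$ to an analytic function, which is not identically zero on $G_-$. So Lemma~\ref{ode} passes to the limit. We keep the letters $f$, $f'$, $\tau$, $\rho$ for the limits, and write $f_n$, $\tau_n$ for the approximating functions.

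As in the proof of Lemma~\ref{inj}, irreducibility gives $\al\in\Sigma_s$ and $g\in G_-G_0$ in this open set such that $\tau_0=\tau(g)$, $f(g)$ and $f'(g)$ are all non-zero. If $\phi_\al$ satisfied (b), then Lemma~\ref{limit} and \eqref{lead} would give $X\psi_\al=0$ on $G_-G_0$, contrary to \eqref{system}. Hence $\al$ is not resonant for $\mu_\al$.

The functions $f$ and $f'$ are polynomial on $gG_-$. We extend them holomorphically and solve \eqref{system} on the complex line $g\exp(tX)$. The solution is
\[
\tau=\frac{\dot q}{2q},\qquad f=f(g)q^{m/2},\qquad f'=f'(g)q^{m'/2},\qquad q(t)=(1+\tau_0t)^2+\rho(g)t^2.
\]
Since $q$ is not constant, $m$ and $m'$ are non-negative. If $\rho(g)\neq0$, then $\al(s)=-1$ and $q$ has a simple root. Then $m$ and $m'$ are even and $\al$ is resonant. So $\rho(g)=0$, and the same holds at nearby points of $G_-G_0$.

Lemma~\ref{real} now leaves two cases. If $\al'=\al$, then $X$ and $\tau$ are real, and we put $X_z=zX$ for $z\in\R$ and $\bar m=0$. If $\al'\neq\al$, we put $X_z=zX+\bar z\bar X$ for $z\in\C$ and $\bar m=m'$. In the second case \eqref{first} gives $\bar Xf=m'\bar\tau f$. The fields $X$ and $\bar X$ commute on $G$, so $m\bar X\tau=m'\overline{\bar X\tau}$ near $g$. If $\bar X\tau\neq0$ somewhere near $g$, then $m=m'$ and $|\al(s)|=1$, which is a resonance. So $\bar X\tau=0$ near $g$. In both cases integration gives
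\begin{gather}\label{power}
f(g\exp(X_z))=f(g)(1+\tau_0z)^m(1+\overline{\tau_0z})^{\bar m},\qquad\text{where}\quad\al(s)^m\,\overline{\al(s)}^{\,\bar m}\neq1.
\end{gather}
The formula holds for small $z$, and hence for all $z$.

\emph{Step 2: points of $B$ at the same scale.} Let $D$ be the interval or disc $|z|\leq2/|\tau_0|$, and put $\gamma_n(z)=\Fl_1^{X_z}(c_n(g))$. In the charts $c_n$, these maps converge to $g\exp(X_z)$ uniformly on $D$. We claim that $p(\gamma_n(D))$ meets $B$ for all large $n$. Otherwise Lemma~\ref{ode} holds along all rays $t\mapsto\gamma_n(tz)$, for infinitely many~$n$.

If $|\al(s)|\neq1$, then $\dot\tau_n=-z\tau_n^2$ along such a ray. For $z=-1/\tau_n(g)\in D$ the solution blows up at $t=1$, which is impossible.

If $|\al(s)|=1$, we use that $f_n$ satisfies a linear equation along each ray, and so has no zero on $\gamma_n(D)$. In the real case $f_n/f_n(g)$ is therefore positive. But $m$ is odd, so by \eqref{power} its limit at $z=-2/\tau_0$ is $-1$. In the complex case $f_n$ has winding number zero on $\partial D$. But its limit has winding number $m-\bar m\neq0$. The claim follows.

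\emph{Step 3: the contradiction.} Choose $z_n\in D$ with $y_n=p(\gamma_n(z_n))\in B$. Then $y_n\to x$, so for large $n$ the function $\phi_\al$ has the same order $d$ at $y_n$ as at $x$. The degree bound in Lemma~\ref{limit} and \eqref{power} give $m+\bar m\leq d$. By \eqref{lead} and the inequality in \eqref{power}, $X^m\bar X^{\bar m}\phi_\al$ vanishes at $\gamma_n(z_n)$. In the limit, $X^m\bar X^{\bar m}f$ vanishes at $g\exp(X_z)$ for some $z\in D$. But \eqref{power} shows that this derivative is a non-zero constant.
\end{proof}

\section{Geometric properties of locally $s$-symmetric geometries}\label{sec4}

\subsection{Smooth systems and invariant classes of Weyl connections}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1). That (3) implies (2), with $\un S$ underlying $S$, is \cite[Proposition~4.1]{GZ} and needs no hypothesis. Assume (1). By Proposition~\ref{allgood}, $\F$ is a smooth $P^s$-subbundle. An automorphism germ is determined by its value at one frame, so each point $x$ has a unique symmetry $S(x)$. It acts on $\F_x$ as right multiplication by $s$. Uniqueness gives the composition rule. We still have to show that the germs $S(x)$ have locally uniform domains.

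For $u\in\F$, the map $\theta_u(v)=\varphi_u(v)s^{-1}$ fixes $u$, preserves $\F$, and satisfies $\theta_u^*\om=\Ad(s)\om$. Its fixed points lie in $\F$. Therefore
\begin{gather}\label{tangent}
\om(T_u\F)=\fg^s\oplus\{X+\Rho(u)X\colon X\in\fm_-\},
\end{gather}
where $\Rho(u)\colon\fm_-\to\fm_+$ commutes with $s$ and is smooth in $u$. The functions $\Rho$ and $\ka|_\F$ have $s$-invariant values, so they are invariant under every $\theta_u$. Hence they are constant along the vector fields $\om^{-1}(X+\Rho X)$ on $\F$. The $s$-invariance of $\ka|_\F$ also shows that $\om^{-1}(\fg^s)$ is involutive on~$\F$.

For small $Y\in\fg_-\cap\fg^s$ and $X\in\fm_-$ put
\[
v=\Fl_1^Y(u),\qquad A=X+\Rho(v)X,\qquad\sigma_u(Y,X)=\Fl^A_1(v).
\]
This parametrizes a local section of $\F$ and depends smoothly on $u$. In \eqref{cartan}, the curvature is now the $s$-invariant element $\ka(v)$, and $\eta_0$ has values in $\fg^s$. Neither depends on $X$. The substitution $X\mapsto\Ad(s)X$ replaces $A$ by $\Ad(s)A$. By uniqueness of solutions, it replaces $\sigma_u^*\om$ by $\Ad(s)\sigma_u^*\om$. So
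\[
\sigma_u(Y,X)b\longmapsto\sigma_u(Y,\Ad(s)X)sb,\qquad b\in P,
\]
is an automorphism. It represents $\varphi_u$ on a locally uniform domain and is smooth in $u$. This proves~(2).

The bundle $\F/G_0\to M$ has contractible fibers, so there are Weyl structures with values in $\F$. They differ exactly by the functions with values in $\fp_+\cap\fg^s$. Let $[\nabla]$ be their class. It is preserved by all local automorphisms, and $S(x)$ fixes each of these Weyl structures over $x$. For $u\in\F_x$, the set $\sigma_uG_0$ is the image of a local Weyl structure preserved by $S(x)$, and its germ extends to a member of the class. So $\un S(x)$ is affine for that member, and equals $\Ad(s)$ in its normal coordinates. This proves~(3).

As in \cite[Lemma~5.8]{GZ}, differentiating $S(y)\circ S(x)^{-1}$ in $y$ gives infinitesimal automorphisms whose values at $u$ span $\fm_-$ modulo $\fp$. Let $\fk\subset\fg$ be the space of values at $u$ of all local infinitesimal automorphisms. By regularity, the associated graded space ${\rm gr}(\fk)$ is a subalgebra of $\fg$. If $\fg_{-1}\subset\fm$, then it contains $\fg_-$, and the geometry is locally homogeneous. If $\fg_-\subset\fm$, then $P^s=G_0$ and $\F$ is the image of a single Weyl structure.
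\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that for some $\al\in\Sigma$, all components with $\ka_\mu\not\equiv0$ have $m_\al,m_{\al'}\geq0$. Let $\fq$ be the parabolic subalgebra given by $\Sigma\setminus\{\al,\al'\}$. By Kostant's theorem these components lie in $\wedge^2\fq_+\otimes\fg$, so $\fq$ inserts trivially into the harmonic curvature. By \cite[Theorem~3.3]{Cap}, the geometry is then locally a correspondence space. Therefore each $\al\in\Sigma$ has $m_\al<0$ or $m_{\al'}<0$ for some component with $\ka_\mu\not\equiv0$, and (a) holds.
\end{proof}

\subsection{Geometries without prolongation rigidity}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Define $\F$, $\theta_u$ and $\fk$ as above, and fix $u\in\F$. Let $K$ be the collection of the derivatives of $\ka$ up to some order. By the Frobenius theorem for analytic Cartan geometries \cite[Section~3]{Mel}, the kernel of $d_uK$ is $\om^{-1}(\fk)$ if this order is large.

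Let $X\in\fg_-$ be a small vector in the sum of the eigenspaces of $s$ with eigenvalues of modulus less than one, and put $v=\Fl_1^X(u)$. Then $s^n\cdot K(v)=K(\theta_u^n(v))$ tends to $K(u)$. The orbit $P_+\cdot K(v)$ is $s$-invariant, because $vP_+$ meets $\F$. It is closed, as is every orbit of a unipotent linear group \cite{Ros}. Hence $K(v)$ lies in the submanifold $P_+\cdot K(u)$. Differentiating at $X=0$ shows that these eigenspaces lie in $\fk+\fp_+$. The same holds for modulus greater than one, by using $\theta_u^{-1}$.

The subalgebra generated by all these eigenspaces is normalized by the remaining eigenspaces in $\fg_-$. So it is an ideal of $\fg_-$. It contains $\fm_{-1}$, hence $\fm_-$, and it lies in ${\rm gr}(\fk)$. Thus $\fk+\fg^s+\fp=\fg$. For an infinitesimal automorphism $\xi$ and $Y\in\fg^s$, both small, $\exp(\xi)\circ\varphi_u\circ\exp(-\xi)$ is an $s$-symmetry at the point $p(\exp(\xi)(\Fl_1^Y(u)))$. This point depends submersively on $(\xi,Y)$, and a local right inverse gives a smooth system.
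\end{proof}

\section{Parabolic geometries of resonant types and classification}\label{sec5}

We keep the assumptions of Theorem~\ref{sharp} and write $j_r=\al_r(s)$. If no root is resonant, then Theorem~\ref{main}(a) applies. It remains to treat the resonant cases.

\subsection{Classification of the resonances}

\begin{Proposition}\label{list}
There is a resonant root exactly in the following cases.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The algebra $\fg$ is split, or it is complex and $\mu$ consists of complex bilinear maps. Some crossed node $\al_r$ with a label $m_r\geq2$ in Table~{\rm\ref{tab}} satisfies $j_r\neq1$ and $j_r^{m_r}=1$.
\item[$2.$] $\fg=\mathfrak{su}(2,2)$, all nodes are crossed, $\mu=(\al_2,\al_1)$, $j_1=j_3=-1$ and $j_2=\pm1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By prolongation rigidity, the labels over the set $\{\al,\al'\}$ have sum at least two if $\al$ is resonant, and $\al(s)$ is not a positive real number. For the algebras and components in Case~1, the claim is the definition.

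If $\fg$ is neither split nor complex, then the proof of Lemma~\ref{real} leaves only $\mathfrak{su}(2,2)$. Here $j_3=\bar j_1$ and $j_2$ is real. For $(\al_1,\al_3)$, the equation $\nu(s)=1$ gives $j_2=|j_1|^2>0$. For $(\al_2,\al_1)$, it gives $j_2=\pm1$ and $j_1\in\R$, which leads to Case~2.

Now let $\fg$ be complex, with primes marking the simple ideal of $\fg_\C$ that does not contain $\lambda$. For a pair $(\al_i,\al_j')$, a resonance needs a crossed node $\al_r$ with $r\neq i,j$. By \eqref{kostant}, positive homogeneity then forces type $A$ or $C$, $i=j=1$ up to a diagram automorphism, and no further crossed nodes. Then $j_r=|j_1|^2>0$. For a pair $(\al_i',\al_j')$ and at least two crossed nodes in each ideal, positive homogeneity forces these to be the adjacent nodes $i$ and $j$, in $A_n$ or with $(i,j)=(n-1,n)$ in $C_n$. Then $m_j+m_{j'}\leq1$.
\end{proof}

\subsection{Geometries without a continuous system of symmetries}

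In the constructions we may choose the group $G$ freely. Indeed, the discontinuity is local. Over a ball, the structure group can be reduced to its identity component and then extended to~$P$. The condition $u\in\F$ is invariant under $G_0$ and depends only on the germ of $\om$ at~$u$.

\begin{Proposition}\label{models}
In Case~$1$ of Proposition~{\rm\ref{list}}, apart from $(\al_2,\al_1)$ in $C_2$, there is an analytic locally $s$-symmetric geometry with $\ka_\mu\not\equiv0$ and no continuous system of local $s$-symmetries.
\end{Proposition}

\begin{proof}
We work with the adjoint group over $\R$ or $\C$. Let $\al$ be resonant, and let $Q\supset P$ be obtained by uncrossing $\al$. Since $m_\al>0$, the vector $\phi_0$ is also a Kostant lowest weight vector for $\fq$. In the cases considered, $w\lambda$ is a positive root.

We use the models of Kruglikov and The \cite[Section~4.1]{KT}, see also \cite{The}. The sum $\fn_-$ of all negative root spaces is a Lie algebra with the bracket $[\cdot,\cdot]-\phi_0$. Its inclusion into $\fg$ defines a locally homogeneous analytic Cartan geometry $\ba'\to N$ of type $(G,Q)$, with a frame $u_0$ where $\ka(u_0)=\phi_0$. Each $b\in Q$ that preserves $\fn_-$ and $\phi_0$ induces a local automorphism with $u_0\mapsto u_0b$. This applies to $N_0=\exp(\fn_-\cap\fq)$, and to the elements $t$ of the maximal torus with $\nu(t)=1$.

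The curvature takes values in the $\fq$-module generated by $\phi_0$. As $\phi_0$ is a lowest weight vector, this is the $\fp$-module generated by it. So the geometry of type $(G,P)$ on $\ba'/P$ is regular and normal, and $\ka_\mu(u_0)\neq0$.

Let $n_\al\in Q$ represent the reflection $\sigma_\al$. The Bruhat cells of $Q/P$ of codimension at most one are $N_0P/P$ and $N_0n_\al P/P$, and their union is open. Moving it by the locally transitive action of $\fn_-$ on $N$, we get a connected open set $M\subset\ba'/P$. We have $u_0\in\F$ because $\nu(s)=1$. We also have $u_0n_\al\in\F$, because
\[
\nu(n_\al sn_\al^{-1})=\nu(s)\al(s)^{m_\al}=1.
\]
Hence $M$ is locally $s$-symmetric.

The frames $u_0\exp(zX_\al)$ lie in $\F$. There $\ka_\mu\neq0$, so the symmetry is unique by Theorem~\ref{main}(b). For the standard choice of $n_\al$ and $z\neq0$, a computation in ${\rm SL}(2)$ gives
\[
\exp(zX_\al)\in n_\al\exp(-X_\al/z)\exp(zY_\al)G_0.
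\]
So this symmetry maps $v_z=u_0n_\al\exp(-X_\al/z)$ to $v_z\exp((1-\al(s))zY_\al)s$. As $z\to\infty$, the frames $v_z$ converge to $u_0n_\al$, while their images diverge.
\end{proof}

\begin{Remark}\label{correction}
Take $\fg=\mathfrak{sl}(4,\C)$ with the nodes $1$ and $3$ crossed, $\mu=(\al_1,\al_2)$, $j_1=\sqrt{-1}$ and $j_3=-1$. Then $s$ has no eigenvalue $1$ on $\fg_-$. In the geometry above, $\ka_\mu$ is non-zero at $u_0$. It is zero at $u_0n_\al$, where $\ka$ has higher homogeneity. So the local homogeneity claimed in \cite[Theorems~5.3 and~5.7]{GZ} fails. The proofs given there show that the set $\ka_\mu\neq0$ is locally homogeneous, but not that it is closed.
\end{Remark}

The next two examples are bundles of null lines over Lorentzian conformal manifolds. As correspondence spaces they are normal \cite{Cap}. They are regular, because the Weyl and Cotton--York tensors have positive homogeneity also for the finer grading.

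\begin{Example}
Consider Case~2 of Proposition~\ref{list}, where $\fg\cong\mathfrak{so}(2,4)$. Let $M$ be the bundle of null lines of $N=\R^{1,1}\times S^2$. The Weyl tensor of $N$ has non-zero constant norm. So $\ka_\mu\not\equiv0$, and the local automorphisms of $M$ come from isometries of $N$. The isotropy group is ${\rm O}(1,1)\times{\rm O}(2)$. An element of it is an $s$-symmetry at a null line $L$ if and only if it equals $j_2(\id_\Pi\oplus-\id_{\Pi^\perp})$ for a Lorentzian plane $\Pi\supset L$.

Let $L$ be spanned by $v_1+v_2$, according to the two factors. The plane $\Pi$ must be compatible with the product. If $v_2\neq0$, the only choice is $\Pi=\langle v_1,v_2\rangle$. If $v_2=0$, the only choice is $\Pi=\R^{1,1}$. Thus each point of $M$ has exactly one $s$-symmetry, and it is global. As $v_2\to0$ along a ray, the planes $\langle v_1,v_2\rangle$ tend to a degenerate plane. So the system is not continuous.
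\end{Example}

Only $(\al_2,\al_1)$ in $C_2$ is left. Here $j_1=j_2^{-3}$, and resonance means that $j_2$ has order $2$, $4$, $6$ or~$12$.

\begin{Example}
Let $j_1=j_2=-1$ and $\fg=\mathfrak{sp}(4,\R)\cong\mathfrak{so}(2,3)$. Let $M$ be the bundle of null lines of the left invariant metric
\[
-dx^2+dy^2+\eta^2,\qquad\eta=dz+x\,dy-y\,dx,
\]
on the Heisenberg group. Its Schouten tensor is a constant multiple of the metric plus a non-zero constant multiple of $\eta^2$. As $d\eta\neq0$, the Cotton--York tensor is non-zero, and $\ka_\mu\not\equiv0$. The maps $(A,\det A)$ with $A\in{\rm O}(1,1)$ are isometries. They include $-\id_\Pi\oplus\id_{\Pi^\perp}$ for the planes $\Pi$ chosen as in the previous example, now for the splitting $\R^{1,1}\oplus\R\partial_z$. These are $s$-symmetries. They are the only ones on the dense set $\ka_\mu\neq0$, and they have no limit as $v_2\to0$. The complexification gives an example for $\mathfrak{sp}(4,\C)$.
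\end{Example}

\subsection{The exceptional resonances}

To finish the proof of Theorem~\ref{sharp}, let $\fg=\mathfrak{sp}(4,\C)$ and $\mu=(\al_2,\al_1)$, and let $j=j_2$ have order $4$, $6$ or $12$. By \eqref{kostant}, the other components are $(\al_1,\al_2)$, $(\al_1,\al_1')$, $(\al_1,\al_2')$ and $(\al_1',\al_2')$. Each has a negative label over $\al_1$ or $\al_1'$, while $\mu$ has a negative label over $\al_2$. So Theorem~\ref{main}(a) applies if the harmonic curvature has a non-zero part in one of them.

Suppose that the harmonic curvature is $\ka_\mu\not\equiv0$. We show that (1) fails, and hence so do (2) and (3). Assume (1), and work over the set $\ka_\mu\neq0$, where $\F$ is smooth. Let $\tau$ be the function from Lemma~\ref{ode} for $\al_2$, and put $X=X_{\al_2}$ and $W=X_{\al_1+\al_2}$. Under $s$, the functions $X\tau$ and $W\tau$ are multiplied by $j^{-2}$ and $j$. So they vanish on $\F$. For $A\in\fp_\C$, the value of $A\tau$ on $\F$ is the coefficient of $Y_{\al_2}$ in $A$. For $A\in(\fp_+)_\C$, the function $A\tau$ is constant. Differentiating along the vectors in \eqref{tangent} therefore gives
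\[
XW\tau=-[\Rho X,W]\tau,\qquad WX\tau=-[\Rho W,X]\tau\qquad\text{on }\F.
\]
The vector $\Rho X$ has the eigenvalue $j^{-1}$, so it has no part in $\fg_{\al_1}$ or $\fg_{\al_2}$. Hence both brackets lie in $\fp_\C$. Neither involves $Y_{\al_2}$, because $\al_1+2\al_2$ and $2\al_2$ are not roots. Thus both expressions vanish. As $[X,W]=0$, we get $\ka(X,W)\tau=0$ on~$\F$.

The lowest homogeneous part of $\ka$ is harmonic \cite[Theorem~3.1.12]{CS}, so it is $\ka_\mu$, of homogeneity four. Hence $\ka(X,W)\in(\fp_+)_\C$. Its coefficient of $Y_{\al_2}$ is a non-zero multiple of $\ell(\ka_\mu)$, since $\phi_0=Y_{\al_2}\wedge Y_{\al_1+\al_2}\otimes Y_{\al_2}$. So $\ell(\ka_\mu)$ vanishes on the $G_0$-invariant set $\F$, which contradicts $\ka_\mu\neq0$. This completes the proof of Theorem~\ref{sharp}.\qed

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Cap}
\v{C}ap A., Correspondence spaces and twistor spaces for parabolic geometries, \emph{J.~Reine Angew. Math.} \textbf{582} (2005), 143--172.

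\bibitem{CS}
\v{C}ap A., Slov\'ak J., Parabolic geometries I: Background and general theory, \emph{Math. Surveys Monogr.}, Vol.~154, Amer. Math. Soc., Providence, RI, 2009.

\bibitem{GZ}
Gregorovi\v{c} J., Zalabov\'a L., Local generalized symmetries and locally symmetric parabolic geometries, \emph{SIGMA} \textbf{13} (2017), 032, 33~pages, arXiv:1607.01965.

\bibitem{GZaut}
Gregorovi\v{c} J., Zalabov\'a L., On automorphisms with natural tangent actions on homogeneous parabolic geometries, arXiv:1312.7318.

\bibitem{GZhom}
Gregorovi\v{c} J., Zalabov\'a L., Geometric properties of homogeneous parabolic geometries with generalized symmetries, arXiv:1411.2402.

\bibitem{GZconf}
Gregorovi\v{c} J., Zalabov\'a L., Notes on symmetric conformal geometries, arXiv:1503.02505.

\bibitem{GZnon}
Gregorovi\v{c} J., Zalabov\'a L., A construction of non-flat non-homogeneous symmetric parabolic geometries, arXiv:1603.06405.

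\bibitem{GZCR}
Gregorovi\v{c} J., Zalabov\'a L., On symmetric CR geometries of hypersurface type, arXiv:1707.07531.

\bibitem{KT}
Kruglikov B., The D., The gap phenomenon in parabolic geometries, \emph{J.~Reine Angew. Math.} \textbf{723} (2017), 153--215, arXiv:1303.1307.

\bibitem{Mel}
Melnick K., A Frobenius theorem for Cartan geometries, with applications, \emph{Enseign. Math.} \textbf{57} (2011), 57--89, arXiv:0812.0624.

\bibitem{Ros}
Rosenlicht M., On quotient varieties and the affine embedding of certain homogeneous spaces, \emph{Trans. Amer. Math. Soc.} \textbf{101} (1961), 211--223.

\bibitem{The}
The D., On uniqueness of submaximally symmetric parabolic geometries, arXiv:2107.10500.

\bibitem{Y}
Yamaguchi K., Differential systems associated with simple graded Lie algebras, \emph{Adv. Stud. Pure Math.} \textbf{22} (1993), 413--494.

\bibitem{Z}
Zalabov\'a L., Parabolic symmetric spaces, arXiv:0908.0839.

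\end{thebibliography}

\end{document}
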